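# The level-zero qKZ equations follow from the highest-weight condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki, Pakuliak and Tarasov constructed integral solutions of the rational $\mathfrak{sl}_2$ qKZ equations at level zero. They proved the equations and the highest-weight condition by separate arguments. We deduce the former from the latter. We attach a highest-weight vector to each of a family of lattice paths. The cyclicity relation then needs no computation, and the exchange relation is a single partial fraction expansion. We also shorten the derivation of Smirnov's determinant formula. The only outside facts used are Cauchy's theorem, Fubini's theorem and standard properties of the gamma function.

## 1. The theorem

Fix $\hbar\in\mathbb C$ with $\operatorname{Im}\hbar<0$, put $p=2\hbar$, and fix integers with $0\le 2\ell\le n$. Let $V=\mathbb Cv_+\oplus\mathbb Cv_-$. For $M\subset\{1,\dots,n\}$, let $v_M\in V^{\otimes n}$ be the basis vector with $v_-$ exactly at the positions in $M$. The vectors $\xi=\sum_{|M|=\ell}\xi_Mv_M$ form the weight space $(V^{\otimes n})_\ell$. The raising operator acts by
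$$(\Sigma^+\xi)_N=\sum_{k\notin N}\xi_{N\cup\{k\}},$$
and $\xi$ is called *singular*, or of highest weight, if $\Sigma^+\xi=0$.

Let $R_{jk}(u)=(u+\hbar P_{jk})/(u+\hbar)$, where $P_{jk}$ exchanges the factors $j$ and $k$. These operators commute with $\Sigma^+$. With $e_1,\dots,e_n$ the standard basis of $\mathbb C^n$, the qKZ equations at level zero are
$$
\begin{aligned}
\psi(z+pe_j)={}&R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j,1}(z_j-z_1+p)\\
&\times R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1})\,\psi(z),\qquad j=1,\dots,n.
\end{aligned}\tag{1}
$$

Write $\operatorname{Asym}$ for the signed sum over permutations of $t_1,\dots,t_\ell$. For $M=\{m_1<\dots<m_\ell\}$ put
$$
w_M=\operatorname{Asym}\Biggl(\prod_{a=1}^{\ell}\biggl(\frac1{t_a-z_{m_a}}\prod_{l<m_a}\frac{t_a-z_l-\hbar}{t_a-z_l}\biggr)\prod_{a<b}(t_a-t_b-\hbar)\Biggr).
$$
The phase function is
$$\phi_z(t)=\prod_{j=1}^n\frac{\Gamma\bigl((t-z_j-\hbar)/p\bigr)}{\Gamma\bigl((t-z_j)/p\bigr)}.$$
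Let $\widehat{\mathcal F}$ be the space of functions
$$\frac{L(e^{2\pi it/p})}{\prod_{j=1}^n\bigl(1-e^{2\pi i(t-z_j)/p}\bigr)},$$
where $L$ is a polynomial of degree at most $n$ whose coefficients are $p$-periodic in each $z_j$. The space $\widehat{\mathcal F}^{\otimes\ell}$ is spanned by the products $W_1(t_1)\cdots W_\ell(t_\ell)$ with $W_a\in\widehat{\mathcal F}$.

Let $C$ be a simple contour from $-\infty$ to $+\infty$, with horizontal ends, such that for every $j$
$$z_j+\hbar+p\mathbb Z_{\le1}\ \text{ lies above }C,\qquad z_j+p\mathbb Z_{\ge-1}\ \text{ lies below }C.$$
Such a contour exists exactly when no difference $z_j-z_k$ lies in $\hbar+p\mathbb Z$. We assume this throughout, so the operators in (1) are defined. Set
$$\psi_W(z)=\sum_{|M|=\ell}v_M\int_{C^\ell}w_M\,W\prod_{a=1}^\ell\phi_z(t_a)\,dt_a .$$

**Theorem 1** ([NPT, Theorem 6.3 and Proposition 6.2]). *For every $W\in\widehat{\mathcal F}^{\otimes\ell}$, the function $\psi_W$ satisfies (1), and its values are singular vectors in $(V^{\otimes n})_\ell$.*

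### Previous proofs

Smirnov [S] found level-zero solutions as determinants of integrals. Jimbo, Kojima, Miwa and Quano [JKMQ] extended his formula in the trigonometric case, checking it by induction and residue calculations. Integral solutions at generic level are constructed in [V, TV]. Theorem 1 adapts that construction to level zero, and Tarasov [T] proved that these solutions are complete.

The simplest proof of Theorem 1 known to me is the direct one in [NPT, Appendices B and C]. It verifies three things separately: an exchange relation, a cyclicity relation modulo total differences, and the highest-weight condition. Takeyama's $\mathfrak{sl}_N$ version [Ta, Theorem 3.1] has the same three parts. The Bethe ansatz treatment [BKZ] also proves the equations and the highest-weight property separately. The more recent version modulo an integer [MV] again verifies the equations up to total differences.

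### What is new

The theorem is unchanged. Its proof is simplified by two observations.

1. A singular vector is determined by its components with $v_+$ at any one chosen site. So the exchange and cyclicity relations need checking only on those components. Every case that requires antisymmetrization or a total difference disappears.
2. The one-variable factors of the integrand are naturally attached to the edges of a path in the lattice $z+p\mathbb Z^n$. In this description, the remaining components of the cyclicity relation have literally the same integral on both sides.

| Step | In [NPT] | Here |
|---|---|---|
| Highest weight | A telescoping sum and a contour shift | The same idea, with a one-line cancellation |
| Exchange | Four spin cases, one needing a two-variable identity and antisymmetrization | One partial fraction expansion |
| Cyclicity | Two spin cases, twisted shift operators, total differences in an auxiliary function space, and a second contour-shift lemma | No computation |

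The linear algebra behind the first observation is standard, but I have not found it used for this purpose. Splitting (1) into exchange and cyclicity goes back to Smirnov's form factor axioms. The telescoping idea is that of [NPT, Appendix B], and it is proved in full below.

Section 2 is the entire proof of Theorem 1. Section 3 treats the other principal result of [NPT], the reduction of $\psi_W$ to Smirnov's formula.

## 2. Proof of Theorem 1

The case $\ell=0$ is trivial, so let $\ell\ge1$. By linearity, take $W=W_1(t_1)\cdots W_\ell(t_\ell)$. Fix $z$ and $C$, and let
$$\Lambda=z+\{-p,0,p\}^n .$$
By periodicity, $W$ is the same function of $t_1,\dots,t_\ell$ at all points of $\Lambda$.

### 2.1. The integrals

Let $x\in\Lambda$. At the two ends of any horizontal strip, $W_a$ tends exponentially fast to limits $W_a(\pm\infty)$, and Stirling's formula gives
$$\phi_x(t)=(t/p)^{-n/2}\bigl(1+O(1/t)\bigr).\tag{2}$$
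Hence the integrand of $\psi_W(x)$ is a finite sum of products of one-variable functions of size $O(|t|^{\ell-2-n/2})=O(|t|^{-2})$. The integrals converge absolutely. By Cauchy's theorem, they depend only on which poles lie on each side of the contour.

The zeros of the factors $1/\Gamma$ cancel poles of $W_a$. So the poles of $\phi_xW_a$ lie in the sets
$$x_j+\hbar+p\mathbb Z_{\le0}\quad(\text{above }C),\qquad x_j+p\mathbb Z_{\ge1}\quad(\text{below }C).$$
The rational factors add only the poles $x_j$, which lie below $C$. Thus the one contour $C$ computes $\psi_W(x)$ for every $x\in\Lambda$.

Now let $F=\phi_xqW_a$, where $q$ is a polynomial, and suppose that $F$ has limits $F(\pm\infty)$ at the ends of horizontal strips. Each pole of $F$ lies on the same side of $C$ as of $C+p$. Truncate these two curves, join their ends by segments, and apply Cauchy's theorem. In the limit,
$$\int_C\bigl(F(t)-F(t+p)\bigr)\,dt=p\,\bigl(F(-\infty)-F(+\infty)\bigr).\tag{3}$$

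### 2.2. Paths

An *edge of colour $j$* goes from a point $x$ to $x-pe_j$, both in $\Lambda$. Attach to it the function $f(t)=\phi_x(t)/(t-x_j)$. Since $\Gamma(u+1)=u\Gamma(u)$,
$$\phi_x=(t-x_j)f,\qquad \phi_{x-pe_j}=(t-x_j-\hbar)f.\tag{4}$$
A *path* is a sequence of $n$ consecutive edges, one of each colour.

For functions $h_1,\dots,h_\ell$ of one variable, define the multilinear bracket
$$\langle h_1,\dots,h_\ell\rangle=\operatorname{Asym}\Bigl(h_1(t_1)\cdots h_\ell(t_\ell)\prod_{a<b}(t_a-t_b-\hbar)\Bigr).$$
To a path $\gamma$ attach the vector $\Psi(\gamma)\in(V^{\otimes n})_\ell$ with components
$$\Psi(\gamma)_M=\int_{C^\ell}\langle h_1,\dots,h_\ell\rangle\,W\,dt_1\cdots dt_\ell .$$
Here $h_1,\dots,h_\ell$ are the functions of the edges of $\gamma$ with colours in $M$, in the order in which $\gamma$ traverses them. These integrals converge by (2).

For $x=z$ or $x=z+pe_j$, let $\gamma_x$ be the path from $x$ with colours $1,\dots,n$ in that order. By (4), its edge of colour $m$ carries the function
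$$\frac{\phi_x(t)}{t-x_m}\prod_{l<m}\frac{t-x_l-\hbar}{t-x_l}.$$
Therefore
$$\Psi(\gamma_x)=\psi_W(x).\tag{5}$$

**Lemma 1.** *For every path $\gamma$, the vector $\Psi(\gamma)$ is singular.*

*Proof.* Since $\Sigma^+$ commutes with permutations of the factors, we may number the colours in the order in which they occur. Let $\phi_0,\dots,\phi_n$ be the phase functions at the vertices of $\gamma$, and let $f_1,\dots,f_n$ be its edge functions. The path lowers every coordinate by $p$, so $\phi_n(t)=\phi_0(t+p)$.

Fix a set $N$ of $\ell-1$ colours. For $0\le k\le n$ put
$$X_k=\bigl\langle (f_m)_{m\in N,\ m\le k},\ \phi_k,\ (f_m)_{m\in N,\ m>k}\bigr\rangle,$$
with each list in increasing order.

If $k\notin N$, then $\phi_{k-1}-\phi_k=\hbar f_k$ by (4), so
$$X_{k-1}-X_k=\hbar\,\bigl\langle(f_m)_{m\in N\cup\{k\}}\bigr\rangle .$$

If $k\in N$, then $X_{k-1}$ and $X_k$ differ only in two adjacent slots. Call the variables in these slots $t,s$. By (4),
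$$\bigl(\phi_{k-1}(t)f_k(s)-f_k(t)\phi_k(s)\bigr)(t-s-\hbar)=f_k(t)f_k(s)\bigl((t-s)^2-\hbar^2\bigr).$$
This is symmetric in $t,s$. So is the product of all the other factors, because the slots are adjacent. Hence $X_{k-1}-X_k=0$.

Summing over $k$ shows that $\hbar\,(\Sigma^+\Psi(\gamma))_N$ is the integral of $(X_0-X_n)W$. In $X_n$, relabel the variables cyclically so that $\phi_n$ has argument $t_1$. The sign $(-1)^{\ell-1}$ of this permutation turns $\prod_{b\ge2}(t_b-t_1-\hbar)$ into $\prod_{b\ge2}(t_1-t_b+\hbar)$. Because $p=2\hbar$, this last product is $q(t_1+p)$, where $q(t)=\prod_{b\ge2}(t-t_b-\hbar)$. Thus
$$X_0-X_n=\operatorname{Asym}\Bigl(\bigl((\phi_0q)(t_1)-(\phi_0q)(t_1+p)\bigr)\,G(t_2,\dots,t_\ell)\Bigr),$$
where $G$ is the common product of the factors not involving $t_1$.

By (2), $\phi_0q$ is $O(|t|^{-1})$ and its difference is $O(|t|^{-2})$. In each other variable, the expression under $\operatorname{Asym}$ is an edge function times a polynomial of degree at most $\ell-1$. So each of the $\ell!$ terms is absolutely integrable against $W$. Integrate each term first in the variable that plays the role of $t_1$. The result is zero by (3). ∎

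**Lemma 2.** *Fix $j$. Two singular vectors are equal if their components agree for all $M$ with $j\notin M$.*

*Proof.* Let $\xi$ be their difference, and let $j\in M$. In the sum $(\Sigma^+\xi)_{M\setminus\{j\}}=0$, every term except $\xi_M$ is indexed by a set omitting $j$. Hence $\xi_M=0$. ∎

### 2.3. Two moves

**Rotation.** *Suppose that $\gamma'$ is obtained from $\gamma$ by deleting the last edge, of colour $j$, and adding an edge of colour $j$ at the beginning. Then $\Psi(\gamma')=\Psi(\gamma)$.*

*Proof.* A component with $j\notin M$ involves only the other edges, and these have not changed. Apply Lemmas 1 and 2. ∎

**Flip.** *Suppose that $\gamma$ leaves a vertex $x$ by two consecutive edges of colours $j,k$, and that $\gamma'$ is the same path with these two steps taken in the order $k,j$. Then $\Psi(\gamma')=R_{jk}(x_j-x_k)\Psi(\gamma)$.*

*Proof.* Put $d=x_j-x_k$. Both sides are singular, so by Lemma 2 we need only compare components with $j\notin M$. If also $k\notin M$, both components are $\Psi(\gamma)_M$. If $k\in M$, the assertion is
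$$(d+\hbar)\,\Psi(\gamma')_M=d\,\Psi(\gamma)_M+\hbar\,\Psi(\gamma)_{(M\setminus\{k\})\cup\{j\}} .$$
The three brackets differ in only one slot. After dividing the entries of that slot by $\phi_x(t)$, the required identity is the partial fraction expansion
$$\frac{d+\hbar}{t-x_k}=d\,\frac{t-x_j-\hbar}{(t-x_j)(t-x_k)}+\frac{\hbar}{t-x_j}.\qquad ∎$$

### 2.4. Conclusion

Start with $\gamma_z$ and move the colour $j$ once around the path.

1. Flip $j$ past $j+1,\dots,n$. This multiplies $\Psi$ by $R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1})$.
2. Rotate. The path now begins with the edge $z+pe_j\to z$, and $\Psi$ is unchanged.
3. Flip $j$ past $1,\dots,j-1$. This multiplies $\Psi$ by $R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j,1}(z_j-z_1+p)$.

The final path is $\gamma_{z+pe_j}$. By (5), this is equation (1). Together with Lemma 1, it proves Theorem 1. ∎

## 3. Smirnov's formula

This section uses only §2.1 and follows the outline of [NPT, §6], with two savings. A root count replaces the basis theorem of their Appendix A. Specializing the generating function at a root first replaces the two-variable polynomial division of their Appendix D.

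Assume now that $\ell\ge1$ and that the $z_j$ are distinct. Let $\mathcal F\subset\widehat{\mathcal F}$ consist of the functions that vanish at $\pm\infty$, and write $I(f,W_b)=\int_C\phi_zfW_b\,dt$. Let $[f]_+$ be the polynomial part of a rational function $f$, and let $Tf(t)=f(t)-f(t+\hbar)$. Taking the polynomial part commutes with shifts of $t$.

For $M=\{m_1<\dots<m_\ell\}$ put
$$A(t)=\prod_{m\in M}(t-z_m-2\hbar),\qquad B(t)=\prod_{k\notin M}(t-z_k-2\hbar),$$
$$Q_M^{(a)}(t)=A(t+\hbar)\,T\biggl[\frac{B(t)}{A(t+\hbar)}\Bigl[\frac{A(t+\hbar)}{(t+\hbar)^a}\Bigr]_+\biggr]_++B(t)\,T\Bigl[\frac{A(t)}{t^a}\Bigr]_+ .$$
Let $\operatorname{Res}_M$ be the iterated residue at $\hat z_M=(z_{m_1},\dots,z_{m_\ell})$, and define
$$\tilde v_M=\sum_{|N|=\ell}(\operatorname{Res}_Mw_N)\,v_N,\qquad v_M^S=\prod_{a<b}\frac{z_{m_a}-z_{m_b}}{(z_{m_a}-z_{m_b})^2-\hbar^2}\;\tilde v_M .$$

**Theorem 2** ([NPT, §6]; part (ii) is their Theorem 6.9). *Let $W=W_1(t_1)\cdots W_\ell(t_\ell)$ with $W_1,\dots,W_{\ell-1}\in\mathcal F$ and $W_\ell\in\widehat{\mathcal F}$.*

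*(i) If $W_\ell\in\mathcal F$, then*
$$\psi_W=(-\hbar)^{-\ell}\sum_{|M|=\ell}\frac{\det\bigl(I(Q_M^{(a)},W_b)\bigr)_{a,b=1}^{\ell}}{\prod_{m\in M,\,k\notin M}(z_m-z_k-\hbar)}\;v_M^S .$$

*(ii) If $n=2\ell$, then $\psi_W$ is given by Smirnov's formula*
$$\psi_W=2^\ell p\,\bigl(W_\ell(+\infty)-W_\ell(-\infty)\bigr)\sum_{|M|=\ell}\frac{\det\bigl(I(Q_M^{(a)},W_b)\bigr)_{a,b=1}^{\ell-1}}{\prod_{m\in M,\,k\notin M}(z_k-z_m+\hbar)}\;v_M^S .$$

*Proof.* **Step 1: interpolation.** For $m\in M$ put
$$\mu_m(t)=\frac1{t-z_m}\prod_{l\in M\setminus\{m\}}\frac{t-z_l-\hbar}{z_m-z_l-\hbar},\qquad \tilde w_M=\det\bigl(\mu_{m_a}(t_b)\bigr)_{a,b=1}^\ell .$$
Then $\operatorname{Res}_{M'}\tilde w_M=\delta_{MM'}$. We claim that
$$w_N=\sum_M(\operatorname{Res}_Mw_N)\,\tilde w_M.\tag{6}$$

For $f=w_M$ or $f=\tilde w_M$, the function
$$S=f\,\frac{\prod_{a,j}(t_a-z_j)}{\prod_{a<b}(t_a-t_b)}$$
is a symmetric polynomial of degree less than $n$ in each variable. It satisfies the *wheel condition*: it vanishes whenever $t_a=z_j$ and $t_b=z_j+\hbar$ for some $a,b,j$.

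- For $w_M$, consider the product under $\operatorname{Asym}$ with denominators cleared. Its one-variable factors are nonzero only if $m_b\le j\le m_a$. But then $b<a$, and the factor $t_b-t_a-\hbar$ vanishes.
- For $\tilde w_M$, clear denominators in each column. If $j\notin M$, column $a$ vanishes. If $j\in M$, columns $a$ and $b$ both vanish outside the row of $\mu_j$.

The difference of the two sides of (6) therefore gives a polynomial $S$ with these properties that also vanishes at every $\hat z_M$. We show that any such $S$ is zero, by induction on $\ell$, for all $n\ge\ell$. For $\ell=0$ this is the vanishing hypothesis. For $\ell\ge1$, the wheel condition gives
$$S(z_j,t_2,\dots,t_\ell)=S_j(t_2,\dots,t_\ell)\prod_{a\ge2}(t_a-z_j-\hbar).$$
Since $z_k-z_j\ne0,\hbar$ for $k\ne j$, the polynomial $S_j$ satisfies the same hypotheses for the other $n-1$ points. So $S_j=0$ for every $j$. Then $S$ has $n$ roots in $t_1$, and hence $S=0$.

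This proves (6). Integrating it gives
$$\psi_W=\sum_M\det\bigl(I(\mu_{m_a},W_b)\bigr)\,\tilde v_M.\tag{7}$$

**Step 2: a Leibniz rule.** Fix $M$. Define the operator $D$ by
$$\phi_z(t)\,Dq(t)=\phi_z(t)q(t)-\phi_z(t+p)q(t+p).$$
We have $\phi_z(t+p)/\phi_z(t)=(AB)(t+\hbar)/(AB)(t+2\hbar)$. Hence, for every rational function $r$,
$$D(ABr)=A(t+\hbar)\,T\bigl(B(t)r(t+\hbar)\bigr)+B(t)\,T\bigl(A(t)r(t)\bigr),\tag{8}$$
because both sides equal $(AB)(t)\,r(t)-(AB)(t+\hbar)\,r(t+2\hbar)$.

Let $y_m=z_m+2\hbar$, for $m\in M$, be the roots of $A$. Put $c_m=\hbar\prod_{k\ne m}(z_m-z_k-\hbar)$, where $k$ runs over $\{1,\dots,n\}\setminus\{m\}$. The definition of $\mu_m$ can be rewritten as
$$c_m\mu_m=A(t+\hbar)\,T\,\frac{B(y_m-\hbar)}{t+\hbar-y_m}.\tag{9}$$
Expanding $1/(t-y_m)$ at infinity gives $\sum_{a=1}^\ell y_m^{a-1}[A/t^a]_+=A/(t-y_m)$. Therefore
$$
\begin{aligned}
\sum_{a=1}^\ell y_m^{a-1}Q_M^{(a)}
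&=A(t+\hbar)\,T\,\frac{B(t)-B(y_m-\hbar)}{t+\hbar-y_m}+B(t)\,T\,\frac{A(t)}{t-y_m}\\
&=D\Bigl(\frac{AB}{t-y_m}\Bigr)-c_m\mu_m ,
\end{aligned}\tag{10}
$$
by (9) and by (8) with $r=1/(t-y_m)$.

**Step 3: the determinants.** Define rational functions $\rho_1,\dots,\rho_\ell$, depending on $M$, by the Vandermonde system
$$\sum_{a=1}^\ell y_m^{a-1}\rho_a=-c_m\mu_m\qquad(m\in M).$$
Its determinant is $\prod_{a<b}(z_{m_b}-z_{m_a})$, and
$$\prod_{m\in M}c_m=\hbar^\ell\prod_{m\in M,\,k\notin M}(z_m-z_k-\hbar)\ \prod_{a<b}\bigl(\hbar^2-(z_{m_a}-z_{m_b})^2\bigr).$$
So (7) becomes
$$\psi_W=(-\hbar)^{-\ell}\sum_M\frac{\det\bigl(I(\rho_a,W_b)\bigr)_{a,b=1}^\ell}{\prod_{m\in M,\,k\notin M}(z_m-z_k-\hbar)}\;v^S_M.\tag{11}$$
By (10), each $Q_M^{(a)}-\rho_a$ is $D$ applied to a polynomial. Functions in $\mathcal F$ decay exponentially, so (3) gives $I(\rho_a,W_b)=I(Q_M^{(a)},W_b)$ whenever $W_b\in\mathcal F$. This proves (i).

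Now let $n=2\ell$. By Lagrange interpolation, (9), and the partial fraction expansion of $B(t)/A(t+\hbar)$, whose polynomial part is $1$,
$$\rho_\ell=-\sum_{m\in M}\frac{c_m\mu_m}{A'(y_m)}=-A(t+\hbar)\,T\,\frac{B(t)}{A(t+\hbar)}=-DB .$$
The last equality is (8) with $r=1/A$. By (2), $\phi_zB\to p^\ell$ at both ends, so (3) gives
$$I(\rho_\ell,W_b)=p^{\ell+1}\bigl(W_b(+\infty)-W_b(-\infty)\bigr).$$
This is zero for $b<\ell$. Expand the determinant in (11) along its last row, and reverse the signs of the $\ell^2$ factors in the denominator. Since $(-\hbar)^{-\ell}(-1)^{\ell^2}p^{\ell+1}=2^\ell p$, we obtain (ii). ∎

## References

[BKZ] H. Babujian, M. Karowski, A. Zapletal, *SU(N) matrix difference equations and a nested Bethe ansatz*, arXiv:hep-th/9611005.

[JKMQ] M. Jimbo, T. Kojima, T. Miwa, Y.-H. Quano, *Smirnov's integrals and quantum Knizhnik–Zamolodchikov equation of level 0*, arXiv:hep-th/9309118.

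[MV] E. Mukhin, A. Varchenko, *Solutions of the $\mathfrak{sl}_2$ qKZ equations modulo an integer*, arXiv:2208.09721.

[NPT] A. Nakayashiki, S. Pakuliak, V. Tarasov, *On solutions of the KZ and qKZ equations at level zero*, Ann. Inst. H. Poincaré Phys. Théor. 71 (1999), 459–496. Numbering refers to arXiv:q-alg/9712002.

[S] F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory*, World Scientific, 1992.

[T] V. Tarasov, *Completeness of the hypergeometric solutions of the qKZ equation at level zero*, arXiv:math/9811048.

[Ta] Y. Takeyama, *Form factors of SU(N) invariant Thirring model*, arXiv:math-ph/0112025.

[TV] V. Tarasov, A. Varchenko, *Geometry of q-hypergeometric functions as a bridge between Yangians and quantum affine algebras*, Invent. Math. 128 (1997), 501–588.

[V] A. Varchenko, *Quantized Knizhnik–Zamolodchikov equations, quantum Yang–Baxter equation, and difference equations for q-hypergeometric functions*, Comm. Math. Phys. 162 (1994), 499–528.
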